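# On the point symmetries of the equation $y''=P+3Qy'+3R{y'}^2+S{y'}^3$ at singular points and on closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The point classification of these equations by their symmetry algebras is known on an open dense set. We extend it to all points for smooth equations with at least two independent symmetries. The list of normal forms contains a non-analytic family that is linearizable on exactly one side of a curve. We then describe the closed surfaces that carry a non-linearizable analytic equation with a nonzero local symmetry. Their Euler characteristic is never negative, and we find all dimensions of the local symmetry algebra that occur on each closed surface.

## 1. Introduction.

Consider the second order equation

$$y''=P(x,y)+3\,Q(x,y)\,y'+3\,R(x,y)\,{y'}^2+S(x,y)\,{y'}^3 \tag{1.1}$$

with real $C^\infty$ coefficients. A point transformation

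$$\tilde x=\tilde x(x,y),\qquad \tilde y=\tilde y(x,y) \tag{1.2}$$

carries it into an equation of the same kind. Such equations therefore make sense on any surface. There they are called *projective connections*, and their solutions are called *geodesics*. An equation is *flat* if it is locally equivalent to $y''=0$.

The equivalence problem for (1.1) goes back to Lie, Liouville, Tresse and Cartan [2–4]. Sharipov [1] divides the equations into nine cases and finds the algebra of point symmetries in each of them. Its dimension is $0$, $1$, $2$, $3$ or $8$. For later treatments see [5–7]. The classification of [1] is local. It also holds only on an open dense set, since each branching assumes that some quantity is either nonzero or identically zero.

The remaining points have been studied for related structures. Manno, Matveev and Salis [8] recently classified the smooth *metrics* with two or more projective vector fields at all points. Dumitrescu and Guillot [9] classified the analytic *affine* connections that are locally homogeneous on an open set but not everywhere, both locally and on closed orientable surfaces. Ezhov and Schmalz [10] studied holomorphic equations that admit a shear and a further symmetry. For projective connections on closed surfaces, Dumitrescu [11] proved that local homogeneity implies flatness.

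This paper contains two results. Neither assumes an underlying metric or an invariant affine connection.

1. We classify all non-flat smooth germs (1.1) with at least two symmetries at the points where the symmetry algebra is not transitive, and we solve the equivalence problem for them (Theorems 6.1 and 6.2). Two of the three families are the geodesic equations of connections from [9], and we do not claim these formulas as new. What is new is the completeness of the list and the third family, which has no counterpart in [8] or [9].

2. We describe the non-flat analytic projective connections on closed surfaces that have a nonzero local symmetry (Theorems 7.2, 8.1 and 8.2). In particular, **if the Euler characteristic is negative, a single local symmetry forces flatness**. Theorem 9.1 lists the dimensions that occur on each closed surface.

## 2. Point symmetries and their zeros.

We use the quantities

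$$\begin{aligned}
A&=P_{yy}-2Q_{xy}+R_{xx}+2PS_x+SP_x-3PR_y-3RP_y-3QR_x+6QQ_y,\\
B&=S_{xx}-2R_{xy}+Q_{yy}-2SP_y-PS_y+3SQ_x+3QS_x+3RQ_y-6RR_x
\end{aligned} \tag{2.1}$$

and the Liouville tensor $L=(A\,dx+B\,dy)\otimes(dx\wedge dy)$. A field $V\partial_x+U\partial_y$ is a symmetry of (1.1) exactly when

$$\begin{aligned}
U_{xx}&=3QU_x+P_yU-PU_y+2PV_x+P_xV,\\
2U_{xy}-V_{xx}&=3QV_x+3Q_xV+3Q_yU+6RU_x+3PV_y,\\
U_{yy}-2V_{xy}&=3RU_y+3R_yU+3R_xV+6QV_y+3SU_x,\\
-V_{yy}&=3RV_y+S_xV-SV_x+2SU_y+S_yU.
\end{aligned} \tag{2.2}$$

Denote by $\mathfrak g_o$ the algebra of germs of symmetries at a point $o$. Put $z=(x,y)$ and $E=x\partial_x+y\partial_y$. We rely on four known facts.

**(F1)** The tensor $L$ is invariant under (1.2), and an equation is flat if and only if $L=0$ ([2]; [1, Theorem 3.1]). By (2.1), linear equations and equations with constant coefficients are flat.

**(F2)** On a connected domain a symmetry is determined by its 2-jet at one point [1, §2]. For an analytic equation, symmetries are analytic and extend along every path [12].

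**(F3)** On an open dense subset of $\{L\ne0\}$ we have $\dim\mathfrak g_o\le3$. Where equality holds, the germ is equivalent to a germ of

$$y''=\beta\,(xy'-y)^3,\qquad\beta=\pm1. \tag{2.3}$$

The symmetries of (2.3) are the linear trace-free fields, which form $\mathfrak{sl}(2,\mathbb R)$ ([3]; [13, §6]).

**(F4)** Each point is the origin of *normal coordinates*, which are analytic if the equation is analytic [14]. In them the lines through the origin are geodesics, and every equivalence of germs is linear-fractional. Hence a symmetry vanishing at the origin has the form

$$X=Cz+\ell(z)\,z, \tag{2.4}$$

where $C$ is a matrix and $\ell$ is a linear function.

For a linear function $c$, the substitution

$$z\mapsto z/(1+c(z)) \tag{2.5}$$

replaces $\ell$ in (2.4) by $\ell-c\circ C$. So $X$ can be linearized whenever $\ell$ vanishes on $\ker C$.

The first lemma is classical (see [5]). The case $C=0$ of the second is due to Nagano and Ochiai [15].

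**Lemma 2.1.** *An equation with two linearly independent commuting symmetries on a connected domain is flat.*

*Proof.* Suppose that $L\neq0$ on an open set. If the two fields are independent at a point of this set, they are coordinate fields near it, and the coefficients are constant. Otherwise, by (F2), near some point of this set they are $\partial_y$ and $m(x)\partial_y$ with $m'\ne0$. Then the coefficients depend only on $x$, and (2.2) gives $R=S=0$. Both cases contradict (F1). ∎

**Lemma 2.2.** *Let $X\neq0$ be a symmetry vanishing at $o$, with linear part $C$.*

*(a) The germ at $o$ is flat in each of the following cases: the real parts of the eigenvalues of $C$ are both positive or both negative; $C=0$; $X=ax\partial_x$ in some coordinates.*

*(b) If the germ is not flat and $o$ is a non-isolated zero of $X$, then $X=x\partial_y$ in some coordinates.*

*(c) If the germ is analytic and not flat, then in some analytic coordinates $X$ is a center $a(x\partial_y-y\partial_x)$, a saddle $ax\partial_x+by\partial_y$ with $ab<0$, or a shear $x\partial_y$.*

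*Proof.* Let $\Phi_\tau$ be the flow of $X$ or of $-X$. Suppose that, as $\tau\to+\infty$, the point $\Phi_\tau(q)$ stays near $o$, the matrix $D\Phi_\tau(q)$ stays bounded, and its determinant tends to zero. Then $L(q)=(\Phi_\tau^*L)(q)$ gives $L(q)=0$.

(a) In the first and third cases this argument applies to all $q$ near $o$. If $C=0$, we may take $X=yE$, with flow $z/(1-\tau y)$. The argument then applies, for one of the two time directions, whenever $y\ne0$.

(b) Let $z\neq0$ be a zero of (2.4) close to the origin. Then $-\ell(z)$ is a small eigenvalue of $C$, so it vanishes, and $z\in\ker C\cap\ker\ell$. By (a), $C$ has rank one. Hence $X$ is linearizable, and (a) shows that $C$ is nilpotent.

(c) If $X$ is linearizable, (a) leaves only the three listed types. Otherwise $C$ has rank one and $\ell\neq0$ on $\ker C$. Using (2.5), linear changes and a change of sign of $X$, we reduce $X$ to $ax\partial_x+yE$ with $a<0$, or to $x\partial_y+yE$. The flows are

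$$\frac{(e^{a\tau}x,\ y)}{1-\tau y},\qquad \frac{(x,\ y+\tau x)}{1-\tau y-\tau^2x/2}.$$

For small $x<0$, $y<0$ both trajectories stay near the origin, and $D\Phi_\tau\to0$. Thus $L$ vanishes on an open set, and hence identically. This is a contradiction. ∎

**Lemma 2.3.** *Every equivalence between connected pieces of two equations of the form (2.3), with arbitrary nonzero coefficients $\beta$ and $\tilde\beta$, is a linear map $\Phi$. It satisfies $\beta=\tilde\beta\,(\det\Phi)^2$.*

*Proof.* Every automorphism of $\mathfrak{sl}(2,\mathbb R)$ is induced by a linear map. After composing with such a map, the equivalence preserves each linear trace-free field. It then sends $z\ne0$ to a point with the same isotropy algebra, that is, to $c(z)z$. The function $c$ is invariant under these fields, so it is constant. The formula for $\beta$ follows by substitution. ∎

**Definition 2.1.** A point $o$ is *singular* if the germ at $o$ is not flat, $\dim\mathfrak g_o\ge2$, and the values of $\mathfrak g_o$ at $o$ do not span the tangent plane.

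Let the germ at $o$ be non-flat, with $\dim\mathfrak g_o\geq2$. By (F2), $\mathfrak g_o$ embeds into $\mathfrak g_q$ for nearby points $q$, including points covered by (F3). So $\mathfrak g_o$ is two-dimensional or isomorphic to $\mathfrak{sl}(2,\mathbb R)$. In view of Lemma 2.1, it contains a subalgebra

$$\mathfrak h=\langle X,Z\rangle,\qquad [X,Z]=Z. \tag{2.6}$$

Three cases arise. Either $\mathfrak h$ is transitive at $o$, or it is not and $Z(o)\ne0$, or $Z(o)=0$.

## 3. Case of a transitive algebra.

If $\mathfrak h$ is transitive, there are coordinates $(t,u)$ with $t>0$ in which $Z=\partial_u$ and $X=-t\partial_t-u\partial_u$. The equation for $u(t)$ becomes

$$t\,u''=p(u'),\qquad p(v)=p_0+p_1v+p_2v^2+p_3v^3, \tag{3.1}$$

with constant $p_i$. Since linear equations are flat, $\deg p\ge2$.

Any other basis (2.6) of $\mathfrak h$ is obtained by rescaling $Z$ and adding a multiple of $Z$ to $X$. It follows that two such coordinate systems are related by

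$$\tilde t=\lambda t,\qquad \tilde u=au+b+ct,\qquad\lambda>0,\ a\ne0. \tag{3.2}$$

The slope $v=u'$ then undergoes the affine change $v\mapsto(av+c)/\lambda$, and $p(v)\partial_v$ transforms as a vector field. In particular, the values of $p'$ at the roots of $p$ are invariants.

For (3.1) the formulas (2.1) give

$$A=\frac{(2+p_1)p_2-9p_0p_3}{3t^3},\qquad B=\frac{2\,\bigl(3(1-p_1)p_3+p_2^2\bigr)}{3t^3}. \tag{3.3}$$

## 4. First case of a singular point.

Suppose that $\mathfrak h$ is not transitive at $o$ and $Z(o)\neq0$. Subtracting a multiple of $Z$, we make $X(o)=0$. By (2.6), $Z(o)$ is an eigenvector of the linear part of $X$, with eigenvalue $-1$. By Lemma 2.2(a), the other eigenvalue $b$ is nonnegative.

The geodesic through $o$ tangent to the second eigenvector is preserved by the flow of $X$. Choose coordinates centered at $o$ in which this geodesic is $y=0$ and $Z=\partial_y$. Then the coefficients depend only on $x$, and $P=0$. Replacing $x$ by the solution $h$ of $h''=3Qh'$ with $h(0)=0$, $h'(0)=1$, we also obtain $Q=0$.

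The field $X$ is tangent to $y=0$ and satisfies (2.6), so $X=g(x)\partial_x-y\partial_y$. The second equation in (2.2) gives $g''=0$, that is, $g=bx$. The last two equations become

$$bxR'=R,\qquad bxS'=(b+2)S.$$

If $b=0$, the equation is flat. So $b>0$, and we put $n=1/b$.

A smooth solution of $xf'=mf$ near $x=0$ equals $cx^m$, where $c=0$ unless $m$ is a nonnegative integer. This proves the following.

**Lemma 4.1.** *In the first case the germ is equivalent to the germ at $(0,0)$ of*

$$\mathrm I_n:\qquad y''=\alpha\,x^n\,{y'}^2+\beta\,x^{2n+1}\,{y'}^3, \tag{4.1}$$

*where $n\in\{\frac12,1,\frac32,\dots\}$, and $\alpha=0$ unless $n$ is an integer. Here $Z=\partial_y$ and $X=(x\partial_x-ny\partial_y)/n$.*

## 5. Second case of a singular point.

Now suppose that $Z(o)=0$. We first show that $o$ is a non-isolated zero of $Z$.

If $X(o)\ne0$, then by (2.6) the field $Z$ vanishes along the trajectory of $X$ through $o$.

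If $X(o)=0$, use normal coordinates. The linear part of $Z$ is nonzero by Lemma 2.2(a) and nilpotent by (2.6). So we may write $Z=x\partial_y+(\ell_1x+\ell_2y)E$. By (2.6), the linear part of $X$ is $ax\partial_x+(cx+(a-1)y)\partial_y$. Comparing the coefficients of $yE$ in (2.6) gives $(a-1)\ell_2=\ell_2$. If $\ell_2\ne0$, the eigenvalues of $X$ are $2$ and $1$, which Lemma 2.2(a) excludes. Hence $\ell_2=0$, and $Z$ vanishes on $x=0$.

By Lemma 2.2(b) we may now take $Z=x\partial_y$. Write the equation as $y''=\sum_{j=0}^3F_j(x,y)\,{y'}^j$. Invariance under $Z$ means that

$$x\,\partial_yF_j+(j+1)F_{j+1}=0,\qquad F_4=0.$$

So $F_0$ is a cubic polynomial in $y$, and the right hand side of the equation equals $F_0(x,y-xy')$. Thus

$$y''=\sum_{j=0}^3f_j(x)\,w^j,\qquad w=xy'-y, \tag{5.1}$$

with smooth $f_j$. The relation (2.6) gives

$$X=g(x)\,\partial_x+\bigl(f(x)+k(x)\,y\bigr)\partial_y,\qquad g=x\,(k+1). \tag{5.2}$$

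Both (5.1) and (5.2) are polynomial in $y$. They therefore extend to a strip $|x|<\varepsilon$, where $X$ remains a symmetry.

If $k(0)\ne0$, let $o'$ be the zero of $X$ on the line $x=0$. Otherwise put $o'=o$. Let $y_0(x)$ be a solution through $o'$. Let $\sigma(x)$ be a solution of the equation linearized at $y_0$, with $\sigma(0)=1$. The substitution

$$(x,y)\mapsto(x/\sigma,\ (y-y_0)/\sigma)$$

preserves $Z$ and $k(0)$, and it moves $o'$ to the origin. Afterwards $y=0$ is a solution, and the linearized equation has the solutions $1$ and $x$. Hence $f_0=f_1=0$.

The equation now reads $w'=G(x,w)$, where $G=G_2w^2+G_3w^3$ and $G_j=xf_j$. The prolongation of $X$ acts on $w$ by

$$Xw=\varphi+\kappa w,\qquad\varphi=xf'-f,\qquad\kappa=k-xk'.$$

So $X$ is a symmetry exactly when

$$gG_x+(\varphi+\kappa w)G_w+(g'-\kappa)G=\varphi'+\kappa'w.$$

Separating the powers of $w$, we get

$$\varphi'=0,\qquad \kappa'=2\varphi G_2,\qquad (gG_2)'=-\kappa G_2-3\varphi G_3,\qquad (gG_3)'=-2\kappa G_3. \tag{5.3}$$

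Suppose that $k(0)=0$. Then $g$ has a simple zero at $x=0$, and $\kappa/g$ is smooth. The last equation in (5.3) is a regular linear equation for $gG_3$ with zero initial value, so $G_3=0$. In the same way the third equation gives $G_2=0$. The germ would then be flat.

Hence $k(0)\neq0$, and $f(0)=0$ by the choice of $o'$. Now (5.3) gives $\varphi=0$ and $k''=0$. Thus $f$ is a multiple of $x$, and we remove it by subtracting a multiple of $Z$ from $X$. We arrive at

$$X=(1+k_0)\,x\partial_x+k_0\,y\partial_y+k_1xE.$$

If $k_0\ne-1$, a substitution (2.5) with $c$ proportional to $x$ makes $k_1=0$. It preserves $Z$ and the conditions $f_0=f_1=0$. With $n=-k_0/(1+k_0)$, the equations (5.3) become

$$xf_2'=(n-2)f_2,\qquad xf_3'=(2n-2)f_3.$$

If $k_0=-1$, then $k_1\neq0$, since otherwise (5.3) gives $G=0$. Replacing $x$ by $k_1x$ and rescaling $Z$, we make $k_1=1$. Then $g=x^2$ and $\kappa=-1$. So on each side of $x=0$ the functions $x^2G_2$ and $x^2G_3$ are constant multiples of $e^{-1/x}$ and $e^{-2/x}$ respectively. For $x<0$ the constants must vanish.

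In both cases $o$ lies on the line $x=0$. Rescaling $y$ moves it to $(0,0)$ or $(0,1)$. We have proved the following.

**Lemma 5.1.** *In the second case the germ is equivalent to the germ at $(0,0)$ or $(0,1)$ of one of two equations, where $w=xy'-y$ and $Z=x\partial_y$. The first is*

$$\mathrm{II}_n:\qquad y''=\alpha\,x^{n-2}\,w^2+\beta\,x^{2n-2}\,w^3, \tag{5.4}$$

*with $X=(x\partial_x-ny\partial_y)/(n+1)$. Here $n\in\{1,\frac32,2,\dots\}$, and $\alpha=0$ unless $n$ is an integer greater than $1$. The second is*

$$\mathrm{II}_\infty:\qquad y''=\begin{cases}x^{-3}\bigl(\alpha\,e^{-1/x}\,w^2+\beta\,e^{-2/x}\,w^3\bigr),&x>0,\\ 0,&x\le0,\end{cases} \tag{5.5}$$

*with $X=x^2\partial_x+(x-1)\,y\,\partial_y$.*

## 6. Classification of singular points.

The computations above also show that the listed fields are symmetries of (4.1), (5.4) and (5.5). For $x>0$ these equations take the form (3.1) with

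$$p(v)=-\mu v+\alpha v^2-\nu\beta v^3, \tag{6.1}$$

where the coordinates and constants are as follows.

| type | $t$ | $u$ | $\mu$ | $\nu$ |
|---|---|---|---|---|
| $\mathrm I_n$ | $x^{-n}$ | $y$ | $(n+1)/n$ | $n$ |
| $\mathrm{II}_n$ | $x^{-n-1}$ | $y/x$ | $n/(n+1)$ | $n+1$ |
| $\mathrm{II}_\infty$ | $e^{1/x}$ | $y/x$ | $1$ | $1$ |

**Theorem 6.1.** *A point is singular for a smooth equation (1.1) if and only if the germ at this point is equivalent to one of the following:*

1. *$\mathrm I_n$ at $(0,0)$;*
2. *$\mathrm{II}_n$ at $(0,0)$, or $\mathrm{II}_n$ with $n\geq\frac32$ at $(0,1)$;*
3. *$\mathrm{II}_\infty$ at $(0,0)$ or at $(0,1)$.*

*The parameters are as in Lemmas 4.1 and 5.1, with $(\alpha,\beta)\neq(0,0)$, and with $\alpha^2\ne9\beta$ for $\mathrm I_1$. The symmetry algebra is $\mathfrak{sl}(2,\mathbb R)$ for $\mathrm{II}_1$ and $\langle X,Z\rangle$ in all other cases.*

*Proof.* By Lemmas 4.1 and 5.1, every singular germ has one of the forms (4.1), (5.4), (5.5).

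By (3.3) and (6.1), the side $x>0$ is flat exactly when

$$(2-\mu)\alpha=0\qquad\text{and}\qquad\alpha^2=3(1+\mu)\nu\beta.$$

Since $\mu=2$ only for $\mathrm I_1$, this gives the stated restrictions on $\alpha$ and $\beta$.

Suppose that one of these germs has three independent symmetries. By (F3), at some point with $x>0$ it is equivalent to (2.3), which is $\mathrm{II}_1$. All two-dimensional subalgebras of $\mathfrak{sl}(2,\mathbb R)$ are conjugate, so the equivalence can be chosen to match the two algebras $\mathfrak h$. For $\mathrm{II}_1$ the derivative $p'$ equals $-\frac12$ at the root $v=0$ and $1$ at the other roots. By Section 3 we get $\mu=\frac12$, so the germ is of type $\mathrm{II}_1$.

For $\mathrm{II}_1$ the only singular point is the origin. In all other cases the algebra is $\mathfrak h$, which is tangent to $x=0$. So the listed points are singular. ∎

**Theorem 6.2.** *Two germs from Theorem 6.1 are equivalent if and only if they have the same type, the same $n$ and the same base point, and one of the following holds:*

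1. *$n$ is finite and is not an integer;*
2. *$(\tilde\alpha,\tilde\beta)=(r\alpha,r^2\beta)$ for some $r\neq0$, where $r>0$ is required if the base point is $(0,1)$ and $n$ is even or infinite.*

*Proof.* For $\mathrm{II}_1$ this is Lemma 2.3. In the other cases an equivalence maps $\mathfrak h$ to $\tilde{\mathfrak h}$ and $Z$ to a multiple of $\tilde Z$. The condition $Z(o)\ne0$ distinguishes type I. For the remaining types the rank of $\mathfrak h$ at $o$ distinguishes the two base points.

On the side $x>0$ the equivalence has the form (3.2). If the image lies in $\tilde x<0$, we use $|\tilde x|$ in the definition of $\tilde t$. This cannot happen for a target of type $\mathrm{II}_\infty$, where that side is flat.

The function $\tilde x$ is smooth and has nonzero derivative at $x=0$. So the relation $\tilde t=\lambda t$ forces the types and the values of $n$ to agree. Boundedness of $\tilde y$ forces $c=0$ in (3.2). The constant $b$ vanishes for type I, and for the other types it is removed by the flow of $\tilde Z$. Therefore, for $x>0$, the equivalence is

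$$(x,y)\mapsto(\delta x,\ ay)\quad(n<\infty),\qquad (x,y)\mapsto\frac{(x,\ ay)}{1+lx}\quad(n=\infty),$$

with new constants $a\neq0$, $\delta\ne0$ and $l$. For the base point $(0,1)$ we must have $a=1$.

Conversely, these maps preserve the normal forms on both sides of $x=0$. They give $r=a^{-1}\delta^{-n}$ for integer $n$, and $r=a^{-1}e^{l}$ for $n=\infty$. If $2n$ is odd, they multiply $\beta$ by $a^{-2}\delta^{-2n}$, which is an arbitrary nonzero number. ∎

The equations $\mathrm I_n$ and $\mathrm{II}_n$ with finite $n$ are the geodesic equations of the affine connections of types $\mathrm I(n)$, $\mathrm{II}(n+1)$ and $\mathrm{III}$ in [9]. The family $\mathrm{II}_\infty$ behaves differently. Its symmetry $X$ has an isolated zero at the origin with a degenerate linear part. So $X$ is not linearizable and preserves no affine connection near the origin.

## 7. Closed surfaces. Case of one symmetry.

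In Sections 7 and 8, $M$ is a closed connected analytic surface with a non-flat analytic projective connection. Every germ is then non-flat. By (F2), the number $d=\dim\mathfrak g_o$ does not depend on $o$, and $d\le3$ by (F3). The symmetries may be multivalued on $M$.

Let $d=1$. The local symmetry $X$ is unique up to a constant factor, and its zeros are described by Lemma 2.2(c). Its trajectories define a foliation $\mathcal F$. Across a line of zeros, where $X=x\partial_y$, we extend $\mathcal F$ by the lines $x=\mathrm{const}$. Then $\mathcal F$ has finitely many singularities, all of them centers or saddles. On a leaf of $\mathcal F$ the zeros of $X$ form an open and closed set, so $X$ vanishes there either identically or nowhere.

**Lemma 7.1.** *The foliation $\mathcal F$ has no saddles.*

*Proof.* Suppose that there is a saddle. We show that its separatrices end at saddles, and then that this is impossible.

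Let $\nabla$ be any local torsion-free affine connection whose geodesics are those of (1.1). Put

$$\omega=X\wedge\nabla_XX.$$

This bivector does not depend on $\nabla$. It is therefore invariant under the flow of $X$, and its zero set $K$ is a well-defined closed subset of $M$.

Near a saddle $X=ax\partial_x+by\partial_y$ we have

$$\omega=\bigl(ab(b-a)\,xy+O(|z|^3)\bigr)\,\partial_x\wedge\partial_y.$$

By (F4) the axes are geodesics, so $\omega$ vanishes on them. Hence its coefficient is $xy$ times a non-vanishing function. Thus $\omega\not\equiv0$, and near a saddle $K$ consists of the two axes.

Near a center the leading term of $\omega$ is a nonzero multiple of $x^2+y^2$, so centers are isolated in $K$. Near any other point of $K$, invariance and analyticity show that $K$ is a single arc of a leaf. So, apart from isolated points and closed curves, the compact set $K$ is a finite graph whose vertices are the saddles.

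Take an edge of this graph. On it $X\ne0$ and $\omega=0$. It is therefore a geodesic trajectory of $X$ from one saddle to another, or to the same one. Prolong it slightly at both ends, and pull everything back to a thin immersed rectangle in which this geodesic is $y=0$.

In the rectangle $X=V\partial_x+U\partial_y$ is single-valued, and $P=U=0$ on $y=0$. The second equation in (2.2) then shows that

$$2U_y-V_x-3QV=\mathrm{const}\qquad\text{on }y=0. \tag{7.1}$$

At both saddles $V=0$, and the eigenvalues of $X$ are $V_x$ and $U_y$. At the initial saddle $V_x>0>U_y$, so the constant in (7.1) is negative. At the final saddle $V_x<0<U_y$, so it is positive. This is a contradiction. ∎

**Theorem 7.2.** *If $d=1$, then $\chi(M)\ge0$. Moreover, $M$ is finitely covered by a sphere or a torus on which the symmetry is single-valued and generates an action of the circle.*

*Proof.* By Lemma 7.1 and the Poincaré–Hopf theorem, $\chi(M)$ equals the number of centers.

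If $\chi(M)>0$, then $X$ is single-valued on the covering sphere. Its flow is periodic near a center, and hence everywhere by analyticity.

If $\chi(M)=0$, then $\mathcal F$ is nonsingular. Pass to a finite covering torus on which $\mathcal F$ is oriented. By Lemma 10.1 below, there is a nonconstant meromorphic function $I$ with $XI=0$. In a chart with leaves $x=\mathrm{const}$ it is a meromorphic function of $x$ alone. So $I$ is an analytic map to $\mathbb{RP}^1$ whose level sets are finite unions of compact leaves. The holonomy of each leaf preserves both $I$ and the transverse orientation, so it is trivial. Thus $\mathcal F$ is a fibration by circles.

Take a leaf on which $X\neq0$. Choose coordinates with $X=\partial_y$ and continue them along this leaf. The equation has the form $y''=G(x,y')$. After one turn the trajectories return to the transversal $y=0$ at $y=m(x)$, and $X$ is multiplied by a positive constant. So the equation is invariant under a map $(x,y)\mapsto(x,\,c\,(y-m(x)))$ with $c>0$. This means that

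$$G\bigl(x,\,c\,(v-m')\bigr)=c\,\bigl(G(x,v)-m''\bigr).$$

If $c\ne1$, the coefficients of $v^3$ and $v^2$ give $S=R=0$. If $c=1$, the coefficients of $v^2$ and $v$ give $S=R=0$ wherever $m'\neq0$. In either case the equation would be linear, and hence flat, on an open set. Therefore $c=1$ and $m$ is constant. So near this leaf $X$ is single-valued and has a constant period.

Suppose now that $X$ vanishes on some leaf. The neighboring leaves are of the kind just considered. So $X$ is single-valued on an invariant annulus around this leaf, and its flow is periodic there by analyticity. But the flow of $x\partial_y$ is not periodic. Hence $X$ has no zeros.

Normalizing $X$ by the orientation of $\mathcal F$ and by the period $1$, we obtain the required global field. ∎

## 8. Closed surfaces. Cases of two and three symmetries.

The two divergence arguments in this section follow [11].

**Theorem 8.1.** *The case $d=3$ does not occur.*

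*Proof.* By (F3) and Theorem 6.1, every point would have a chart in which the equation is (2.3). By Lemma 2.3 the transition maps would be linear, with determinant $\pm1$. Then $E$ would be a global field of divergence $2$ with respect to the global density $|dx\wedge dy|$. This is impossible on a closed surface. ∎

For $d=2$ we need model annuli. Let $\lambda>1$, and let $\mu_1,\mu_2$ belong to the set

$$\Bigl\{\frac{n+1}{n},\ \frac{n}{n+1}\ :\ n=2,4,6,\dots\Bigr\}. \tag{8.1}$$

Denote by $N(\mu_1,\mu_2,\lambda)$ the quotient of the sector $0<u<t$ by the map $(t,u)\mapsto(\lambda t,\lambda u)$, equipped with the equation

$$t\,u''=u'\,(1-u')\bigl((\mu_1+\mu_2)\,u'-\mu_1\bigr). \tag{8.2}$$

**Theorem 8.2.** *If $d=2$, then $M$ is a torus or a Klein bottle. On its orientable cover the singular points form a nonempty finite union of circles. These circles cut the torus into annuli, each isomorphic to some $N(\mu_1,\mu_2,\lambda)$. Conversely, every such annulus occurs in a torus with $d=2$ that covers a Klein bottle with $d=2$.*

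*Proof.* The derived algebra $\langle Z\rangle$ defines a line field at the non-singular points. By Theorem 6.1 it extends across the singular set $\Sigma$ as the direction of $\partial_y$. So $\chi(M)=0$, and we may assume that $M$ is a torus. The set $\Sigma$ is a finite union of closed leaves of this line field.

Let $N$ be a component of $M\setminus\Sigma$. Cover it by positively oriented charts (3.1) with one and the same polynomial $p$. Since $\deg p\ge2$, the only increasing affine map that preserves $p(v)\partial_v$ is the identity. Hence the transition maps have the form

$$(t,u)\mapsto(\lambda t,\ \lambda u+b). \tag{8.3}$$

They preserve the field $t\partial_t$ and the area form $t^{-2}dt\wedge du$, and the divergence of this field is $-1$. So $N\ne M$, that is, $\Sigma\neq\varnothing$.

Closed leaves of a nonsingular line field are not contractible. Therefore $N$ is an annulus, and its holonomy is generated by a single map (8.3).

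By the table in Section 6, $t\to+\infty$ at the boundary of $N$. If $\lambda=1$, then $t$ would be a single-valued function on $N$ with a minimum and without critical points. Hence $\lambda\ne1$, and after a shift of $u$ we have $b=0$.

Now the function $s=u/t$ and the symmetry $D=t\partial_t+u\partial_u$ are single-valued on $N$. Up to a factor, $D$ is the only symmetry fixed by the holonomy.

Near a boundary point choose a normal form $\mathrm I_n$ or $\mathrm{II}_n$ with $N$ on the side $x>0$. Composing the chart with the flow of $Z$, we arrange that $D=-X$. Then (3.2) and the table give

$$s=v_i+\mathrm{const}\cdot y\,x^n, \tag{8.4}$$

where the constant is nonzero and $v_i$ is a root of $p$ with $p'(v_i)=-\mu_i<0$.

So $s$ extends continuously to the two boundary circles, with constant values $v_1$ and $v_2$. It has no critical points in $N$. Therefore $v_1\ne v_2$, and $s$ is a proper submersion of $N$ onto the open interval between them. Its fibers are closed trajectories of $D$. Hence $N$ is the quotient of the sector between the rays $u=v_1t$ and $u=v_2t$ by the dilation.

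Since $p'$ is negative at both roots, $p$ is a cubic with a third root between them. Normalizing $v_1=0$ and $v_2=1$ gives (8.2).

It remains to show that $n$ is even. In the boundary chart the polynomial is (6.1), and the function $u/t$ is $yx^n$. By the previous paragraph, both nonzero roots of (6.1) have the sign that $yx^n$ has on $N$. Their product is $\mu/(\nu\beta)$ and their sum is $\alpha/(\nu\beta)$. Hence $\beta>0$ and $\alpha y>0$. In particular $\alpha\neq0$, so $n$ is an integer.

The annulus on the other side of the circle has the same field $D$, because the holonomy along the circle is the same. The substitution $x\mapsto-x$ replaces $\alpha$ by $(-1)^n\alpha$. The same argument therefore gives $(-1)^n\alpha y>0$. Thus $n$ is even, and $\mu_i$ belongs to (8.1).

For the converse, we adapt the construction of [9]. Pass to the coordinates $(x,y)$ of the table that correspond to $\mu=\mu_1$. Then (8.2) becomes $\mathrm I_n$ or $\mathrm{II}_n$ with $n$ even and $\alpha=2\mu_1+\mu_2$. The sector becomes $\{x>0,\ 0<yx^n<1\}$.

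Both the equation and the dilation extend to $\{y>0,\ yx^n<1\}$, and both are invariant under $x\mapsto-x$. The quotient of this domain by the dilation is an annulus with transverse coordinate $xy^{1/n}\in(-1,1)$. It consists of two copies of $N(\mu_1,\mu_2,\lambda)$ joined along the circle $x=0$. The substitution $u\mapsto t-u$ interchanges $\mu_1$ and $\mu_2$, so the same construction works at the other end.

The resulting double of the annulus is a torus with an analytic projective connection, and $d=2$ by Theorem 6.1. The field $D$ generates a free circle action on it, which commutes with the reflection of the double. The reflection composed with the half-turn of this action is a free orientation-reversing involution. The quotient is a Klein bottle. ∎

## 9. Dimensions of the symmetry algebra on closed surfaces.

**Theorem 9.1.** *For analytic projective connections on a closed connected surface, the dimension $d$ of the algebra of local point symmetries takes exactly the following values.*

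| surface | values of $d$ |
|---|---|
| sphere, projective plane | $0,\ 1,\ 8$ |
| torus, Klein bottle | $0,\ 1,\ 2,\ 8$ |
| any surface with $\chi<0$ | $0,\ 8$ |

*Proof.* Flat connections have $d=8$. So Theorems 7.2, 8.1 and 8.2 exclude all values that are not listed. It remains to give examples.

Metrics of constant curvature give $d=8$ on every closed surface.

An equation with two functionally independent invariants has $d=0$ [1, Theorem 5.1]. This is an open and generic condition on a finite jet at one point. We realize it by a smooth connection on $M$ and then approximate this connection by an analytic one.

A non-round ellipsoid of revolution is not projectively flat, by Beltrami's theorem. It gives $d=1$ on the sphere and on the projective plane.

Next, consider $y''=\cos x\cdot{y'}^3$. This equation is invariant under $y\mapsto y+1$ and under $(x,y)\mapsto(x+2\pi,\pm y)$. So it descends to a torus and to a Klein bottle. Here $A=0$ and $B=-\cos x$. Invariance of $L$ gives

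$$U_x=0,\qquad V\tan x=V_x+2U_y,$$

and then (2.2) gives $V_{xx}=0$. Hence $V\tan x$ does not depend on $x$, while $V$ is affine in $x$. It follows that $V=0$ and $U$ is constant, so $d=1$.

Finally, Theorem 8.2 provides $d=2$ on the torus and on the Klein bottle. ∎

Analyticity cannot simply be dropped. On a hyperbolic surface, alter the metric $dr^2+\cosh^2r\,d\theta^2$ in the collar of a closed geodesic, keeping it independent of $\theta$ and making its curvature nonconstant. The result is not projectively flat, yet it has a nonzero symmetry near every point. With two symmetries, however, analyticity is automatic as long as there are no flat pieces.

**Corollary 9.2.** *Suppose that a smooth projective connection on a closed connected surface is flat on no open set, and that $\dim\mathfrak g_o\ge2$ at every point. Then it is analytic in a suitable atlas and is described by Theorem 8.2.*

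*Proof.* The germs $\mathrm{II}_\infty$ have a flat side and so are excluded. Hence every germ is equivalent to a germ of one of the analytic equations (3.1), (4.1), (5.4). By (F4), equivalences between analytic germs are analytic. So these charts form an analytic atlas, and Theorems 8.1 and 8.2 apply. ∎

## 10. Appendix A. A meromorphic first integral.

The following lemma is an instance of a standard argument in Gromov's theory of rigid structures [16].

**Lemma 10.1.** *Let a connected oriented surface carry an analytic projective connection with $d=1$. Then there is a nonconstant meromorphic function on it that is annihilated by the local symmetries.*

*Proof.* Consider the oriented Cartan bundle $\mathcal B$ of the connection [4]. It is a connected analytic manifold of dimension $8$ with a canonical coframe. Its structure group $H$ has dimension $6$ and is the identity component of a real algebraic group. The local symmetries of the equation correspond to those of the coframe.

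The curvature and its coframe derivatives up to a given order define an analytic $H$-equivariant map $\mathcal K$ from $\mathcal B$ to a vector space, on which $H$ acts algebraically. This map is constant along the lifted symmetries. By Cartan's theorem on symmetries of coframes [17, Chapter 14], its generic rank equals $8-d=7$ once the order is large enough.

Let $Y$ be the Zariski closure of $\mathcal K(\mathcal B)$. It is irreducible, because $\mathcal B$ is connected and $\mathcal K$ is analytic. Its dimension is at least $7$, while the orbits of $H$ have dimension at most $6$. By Rosenlicht's theorem [18], generic orbits are separated by rational invariants. So $Y$ carries a nonconstant $H$-invariant rational function. Its composition with $\mathcal K$ descends to the required function on the surface. ∎
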